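\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\title[G\"ollnitz' theorem in every degree]{G\"ollnitz' theorem in every degree: monomial bases and the limit of forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition theorems of Schur, G\"ollnitz and Alladi--Andrews--Berkovich use two, three and four primary colors. In 2019, Konan reached any number of primary colors, at the price of infinitely many families of forbidden patterns from five colors on. We prove that this cannot be avoided: with his difference conditions, forbidden patterns of bounded span can produce the expected product if and only if there are at most four primary colors.

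We also identify the structure behind these theorems. Konan's partitions, and hence those of Schur and G\"ollnitz, are the standard monomials of an exterior algebra. Moreover, for every number $n$ of primary colors and every degree $k\geq 2$, we give an explicit partition identity in which products of $k$ primary colors replace the secondary colors, and we lift it to monomial bases of all the powers of an ideal. The three classical theorems are the cases $k=2$, $n\leq 4$.
\end{abstract}
\maketitle

\section{Introduction and Statements of Results}

\subsection{History}
A partition of an integer is a way of writing it as an unordered sum of positive integers, its parts. Schur \cite{Sc26} and G\"ollnitz \cite{GO67} showed that the partitions into distinct parts congruent to $1,2 \bmod 3$, respectively to $2,4,5\bmod 6$, are equinumerous with partitions defined by difference conditions. In 1971, Andrews \cite{AN71} asked whether this list goes on. The question became more precise with the weighted words of Alladi, Andrews and Gordon \cite{AG93,AAG95}, which we recall following Konan \cite{K2}.

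Take primary colors $a_1<\cdots<a_n$ and secondary colors $a_ia_j$ with $i<j$, ordered by
\[
a_1a_2<\cdots<a_1a_n<a_1<a_2a_3<\cdots<a_2a_n<a_2<\cdots<a_{n-1}a_n<a_{n-1}<a_n.
\]
A part $x=m_S$ has size $|x|=m$ and color $c(x)=S$, and $x+1$ stands for $(m+1)_S$. Parts are compared first by size and then by color. The size of a sequence of parts is the sum of their sizes, its color is the commutative product of their colors, and its \emph{degree} is the degree of this product. Generating functions record the color and the size.

Let $\Pp$ be the set of primary parts of size at least $1$, and $\Sc$ the set of secondary parts of size at least $2$. Write $x\triangleright y$ if $x\geq y+1$, the inequality being strict when both parts are secondary. Write $x\gg y$ if $x\triangleright y$, or if $x>y$ and $(c(x),c(y))=(a_ha_l,a_ia_j)$ with $i<j<h<l$ or $h<i<j<l$. Let $\E_2$ and $\E$ be the sets of finite sequences in $\Pp\sqcup\Sc$ whose consecutive terms are related by $\triangleright$ and by $\gg$ respectively. We put $(x;q)_m=\prod_{0\leq i<m}(1-xq^i)$, and $\chi(A)\in\{0,1\}$ is the truth value of $A$.

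\begin{theo}[\cite{AG93,AAG95,AAB03}]\label{old}
For $n\leq 3$, the generating function of $\E_2$ is
\begin{equation}\label{prod}
(-a_1q;q)_\infty\cdots(-a_nq;q)_\infty .
\end{equation}
For $n=4$, this product counts the pairs formed by a partition $\nu\in\E_2$, with $\ell$ parts say, and a partition in the color $a_1a_2a_3a_4$ whose parts differ by at least $4$ and are at least $4+2\ell-\chi(1_{a_1}\in\nu)$.
\end{theo}

The cases $n=2,3$ refine the theorems of Schur and G\"ollnitz. The case $n=4$ is due to Alladi, Andrews and Berkovich. They pointed out that nobody knew how far the hierarchy extends \cite[\S2]{AAB03}, and they asked for a Bethe ansatz interpretation of their identity, hoping that it would lead to five or more colors \cite[\S4]{AAB00}.

Using an algorithm of Bressoud \cite{BR80}, Konan \cite{K1,K2} then constructed for every $n$ a set $\E_1$, with $\E_2\subset\E_1\subset\E$, whose generating function is \eqref{prod}. For $n\leq3$ the three sets coincide. For $n=4$, one obtains $\E_1$ from $\E$ by forbidding the translates of three patterns of three parts, with one exception. For $n\geq5$, he found infinitely many families of forbidden patterns, and their enumeration was left open.

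Three questions remain. Would a better choice of patterns give a finite list? Is there an algebraic object behind these identities, as there is behind the Rogers--Ramanujan--Gordon identities \cite{FS93,BMS13}? And is there anything special about products of \emph{two} primary colors? We answer these questions, starting with the last.

\subsection{Statement of Results}
Fix $k\geq2$, and declare each primary color to be either \emph{strict} or \emph{weak}. For primary parts, write $x\succ y$ if $x>y$, or if $x=y$ has a weak color. Let $\Od$ be the set of partitions $\la_1\succ\cdots\succ\la_p$ with parts in $\Pp$. A \emph{cluster} is a sequence of primary parts such that
\[
x_1\succ x_2\succ\cdots\succ x_k\succ x_1-1,
\]
and a partition in $\Od$ is \emph{cluster-free} if no $k$ consecutive parts form a cluster. When all the colors are strict, this means that $\la_i\geq\la_{i+k-1}+1$ for all $i$.

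A \emph{compound color} is a product of $k$ primary colors in which no strict color is repeated. For a product $T$ of primary colors and $0\leq j\leq n$, let $T_j$ be the number of its factors among $a_1,\ldots,a_j$. Set $T_0^*=0$, $T_j^*=T_j$ if $a_j$ is strict, and $T_j^*=T_{j-1}$ if $a_j$ is weak. We define
\begin{equation}\label{Delta}
\Delta(S,T)=k+\min_{0\leq j\leq n}\,(S_j^*-T_j).
\end{equation}
For compound parts, we write $m_S\gg l_T$ if $m-l\geq\Delta(S,T)$. When $k=2$ and the colors are strict, we find $\Delta(a_ha_l,a_ia_j)=\chi(h\leq j)+\chi(h\leq i)\chi(l\leq j)$, so this is the relation $\gg$ above.

\begin{deff}
Let $\G_k$ be the set of pairs $(\si,\pi)$ such that $\pi=(\pi_1,\ldots,\pi_p)\in\Od$ is cluster-free, $\si=(\si_1\gg\cdots\gg\si_s)$ is a sequence of compound parts and, when $s>0$,
\begin{equation}\label{bound}
|\si_s|\geq p+\Delta(c(\si_s),T),
\end{equation}
where $T$ is the product of the colors of the parts of size $1$ in $\pi$.
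\end{deff}

\begin{theo}\label{thA}
For all $n\geq 1$ and $k\geq2$, there is an explicit bijection from $\Od$ to $\G_k$ preserving size and color. Hence
\[
\sum_{(\si,\pi)\in\G_k}c(\si)c(\pi)\,q^{|\si|+|\pi|}=\prod_{a_i\ \mathrm{strict}}(-a_iq;q)_\infty\prod_{a_i\ \mathrm{weak}}\frac1{(a_iq;q)_\infty}.
\]
\end{theo}

For $k=2$ and at most four strict colors, this gives Theorem \ref{old}. For $k=3$ and four strict colors, it uses exactly the ternary colors which had to be discarded in \cite{AAB03}, and the dilation of that paper gives the following result.

\begin{cor}\label{cor15}
The partitions of $m$ into distinct parts congruent to $7,11,13,14\bmod 15$ are equinumerous with the partitions of $m$ into parts prime to $15$ such that
\begin{itemize}
\item the parts $\pi_1>\cdots>\pi_p$ congruent to $7,11,13,14$ are distinct and satisfy $\pi_i-\pi_{i+2}\geq15$;
\item the other parts differ by more than $30$ and are at least $15p+31$, this bound being lowered to $15p+23$ if $7$ is a part, and to $15p+19$ if both $7$ and $11$ are parts.
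\end{itemize}
\end{cor}

\begin{ex}
For $m=67$, the partitions $(67)$, $(56,11)$, $(41,26)$, $(43,13,11)$ and $(28,26,13)$ are of both kinds. The first kind also contains $(29,14,13,11)$ and $(22,14,13,11,7)$, and the second $(53,14)$ and $(49,11,7)$.
\end{ex}

We now lift these identities to bases. Let $\F$ be the free supercommutative $\mathbb C$-algebra on symbols $[x]$, $x\in\Pp$, where $[x]$ is odd if $c(x)$ is strict and even otherwise. It is graded by size and color. For a compound color $S=a_{i_1}\cdots a_{i_k}$ with $i_1\leq\cdots\leq i_k$, define the elements $[m_S]$ by
\[
a_i(z)=\sum_{m\geq1}[m_{a_i}]z^m,\qquad S(z)=a_{i_1}(z)\cdots a_{i_k}(z)=\sum_m[m_S]z^m .
\]
Let $J$ be the ideal generated by all of them. For a sequence $\nu$ of parts, put $[\nu]=[\nu_1][\nu_2]\cdots$.

\begin{theo}\label{thB}
For every $s\geq0$, the monomials $[\si][\pi]$, where $(\si,\pi)\in\G_k$ and $\si$ has at least $s$ parts, form a basis of $J^s$.
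\end{theo}

For one weak color, the resulting basis of $\F/J$ is the classical one indexed by Gordon's partitions \cite{FS93,BMS13}. Gordon's conditions thus describe the top quotient of a filtration, and theorems of G\"ollnitz type describe the whole filtration. The proof uses Cherednik's operators, the commuting operators behind the Calogero--Sutherland model. The closest earlier result we know is due to Kasatani, Miwa, Sergeev and Veselov \cite{KMSV}, who treated $\F/J^2$ for $k=2$ and one weak color. In Section \ref{loci} we extend their Hilbert series formula to all $k$ and $s$.

In the last two theorems, $k=2$ and all the colors are strict, so that $\F$ is an exterior algebra. We call a weakly decreasing sequence $\nu$ in $\Pp\sqcup\Sc$ \emph{standard} if $[\nu]$ is not a linear combination of monomials $[\nu']$, with $\nu'$ weakly decreasing, of the same size and color as $\nu$, and lexicographically larger.

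\begin{theo}\label{thC}
For every $n$, Konan's set $\E_1$ is the set of standard sequences.
\end{theo}

In other words, the difference conditions of Schur and G\"ollnitz, and all of Konan's forbidden patterns, are the leading terms of the relations between the coefficients of the series $a_i(z)$ and $a_i(z)a_j(z)$.

Finally, a \emph{block} of a partition is a sequence of consecutive parts, and its \emph{span} is the difference between its largest and smallest sizes. A subset $\Hh\subset\E$ is \emph{local} if, for some $D$, a partition in $\E$ belongs to $\Hh$ exactly when all its blocks of span at most $D$ do. Forbidding finitely many patterns and their translates, with arbitrary exceptions, always defines a local subset.

\begin{theo}\label{thD}
The set $\E$ has a local subset with generating function \eqref{prod} if and only if $n\leq4$.
\end{theo}

Two primary or secondary parts involve at most four primary colors. So a family of partitions into such parts which is defined by forbidden patterns, and which reduces to the family of \cite{K1} on any four colors, lies in $\E$. By Theorem \ref{thD}, the hierarchy of local theorems that runs through \cite{Sc26,GO67,K1} therefore ends at four colors. The theorem makes no claim about other alphabets or other tables of differences. Indeed, the larger alphabets of \cite{CL06,K3} give local identities for all $n$, which do not reduce to G\"ollnitz' theorem.

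Section \ref{s2} sets up the tools, and Section \ref{s3} describes the bijection. Sections \ref{s4} to \ref{s7} prove the four theorems in turn. The technical lemmas are proved in Section \ref{s8} and the propositions in Section \ref{s9}.

\section{Preliminaries}\label{s2}

\subsection{The setup}
We allow parts of any integer size, the symbol $[x]$ being zero when $|x|$ is smaller than the degree of $x$. For primary parts we constantly use the implications
\[
x'\geq x\succ y\geq y'\ \Longrightarrow\ x'\succ y',\qquad\qquad x\not\succ y\ \Longrightarrow\ x\leq y .
\]

\begin{deff}
Let $\si=m_S$ be a compound part. List in weakly decreasing order the primary parts of all integer sizes, each one as many times as its color occurs in $S$. Number the list so that the last term of positive size has index $m$. The resulting sequence $(\si^{(i)})_{i\in\mathbb Z}$ is the \emph{track} of $\si$.
\end{deff}

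For all integers $i$ and $t$, we have
\begin{equation}\label{track}
\si^{(i)}\succ\si^{(i+1)},\qquad \si^{(i+k)}=\si^{(i)}-1,\qquad |\si^{(t+1)}|+\cdots+|\si^{(t+k)}|=m-t .
\end{equation}
So any $k$ consecutive terms of a track form a cluster. Conversely, a cluster extends periodically to a chain for $\succ$. Its color is therefore compound, and it equals $(\si^{(1)},\ldots,\si^{(k)})$, where $\si$ is its \emph{sum}, the compound part with the same size and color. For $k=2$, the parts $\si^{(1)}$ and $\si^{(2)}$ are Konan's upper and lower halves.

\begin{deff}
A compound part $\si$ \emph{overtakes} $\mu=(\mu_1,\ldots,\mu_p)\in\Od$ at $i\in\{1,\ldots,p+1\}$ if $\si^{(i+k-1)}\succ\mu_i$. Here $x\succ\mu_{p+1}$ means that $x$ has positive size. We say that $\si$ overtakes $\mu$ if it does so at some $i$.
\end{deff}

Compound colors are written as weakly increasing words and ordered lexicographically. Compound parts are ordered by size and then by color. Multisets of parts are written as weakly decreasing sequences and ordered lexicographically. This last order is preserved when the same part is added to two multisets.

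\subsection{Technical lemmas}
The first lemma extends to all degrees Konan's description of $\gg$ in terms of halves \cite{K1,K2}. For strict colors, $\Delta$ is also, up to normalization, the energy function on columns of \cite{NY97}.

\begin{lem}[\textbf{Ordering compound parts}]\label{l1}
We have $\si\gg\tau$ if and only if $\si^{(i+k-1)}\succ\tau^{(i)}$ for some $i\in\mathbb Z$.
\end{lem}

\begin{lem}[\textbf{The lower bound}]\label{l2}
If $\pi$ is cluster-free, then \eqref{bound} holds if and only if $\si_s$ overtakes $\pi$.
\end{lem}

\begin{lem}[\textbf{Straightening clusters}]\label{l3}
If $\kappa\in\Od$ is a cluster with sum $\si$, then $[\si]$ is a nonzero multiple of $[\kappa]$ plus a linear combination of monomials $[\la]$ with $\la\in\Od$ and $\la>\kappa$.
\end{lem}

\begin{lem}[\textbf{Straightening compound parts}]\label{l4}
If $\si\not\gg\tau$ are compound parts, then $[\si][\tau]$ is a linear combination of products $[\si'][\tau']$ of two compound parts with $\si'>\si$.
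\end{lem}

\begin{lem}[\textbf{Straightening primary and secondary parts}]\label{l5}
Let $k=2$, let all the colors be strict, and let $x\in\Pp$ and $\si\in\Sc$.
\begin{enumerate}
\item If $x>\si$, then $[x][\si]$ is in the ideal generated by the $[y]$ with $y\in\Pp$ and $y>x$, and by the $[\tau]$ with $\tau\in\Sc$, $\tau\geq\si+1$ and $c(\tau)$ dividing $c(x)c(\si)$.
\item If $x\geq\si^{(2)}$, then $[x][\si]$ is in the ideal generated by the $[y]$ with $y\in\Pp$ and $y\geq x+1$, and by the $[\tau]$ with $\tau\in\Sc$ and $\tau>\si$.
\end{enumerate}
\end{lem}

\section{Bressoud's algorithm at degree $k$}\label{s3}

In \cite{BR80,K1,K2}, two close parts are merged, and the new part moves up until it reaches its place, taking one unit from each part that it crosses. We merge $k$ parts, and we let the new part cross \emph{all} the primary parts above it.

\subsection{Machine $\Gamma$: from $\Od$ to $\G_k$}
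Start with $\la\in\Od$ and an empty sequence $\si$.
\begin{itemize}
\item[\textbf{Step 1}:] If $\la$ is cluster-free, return $(\si,\la)$. Otherwise, find the least $t\geq0$ such that $(\la_{t+1},\ldots,\la_{t+k})$ is a cluster.
\item[\textbf{Step 2}:] Let $h(\la)$ be the sum of this cluster increased by $t$, and let
\[
\la^-=(\la_1-1,\ldots,\la_t-1,\la_{t+k+1},\la_{t+k+2},\ldots).
\]
Append $h(\la)$ to $\si$, replace $\la$ by $\la^-$, and go back to \textbf{Step 1}.
\end{itemize}

\begin{ex}
With $k=3$ and strict colors $a<b<c<d$, we obtain
\[
(\emptyset\mid 5_b,3_d,\underline{3_a,2_c,2_b},1_d,1_c,1_a)\ \to\ (9_{abc}\mid 4_b,2_d,\underline{1_d,1_c,1_a})\ \to\ (9_{abc},5_{acd}\mid 3_b,1_d).
\]
\end{ex}

\subsection{Machine $\Lambda$: from $\G_k$ to $\Od$}
Start with $(\si,\mu)\in\G_k$.
\begin{itemize}
\item[\textbf{Step 1}:] If $\si$ is empty, return $\mu$. Otherwise, remove the last part $\tau$ of $\si$, and find the least $t\geq0$ such that $\tau$ overtakes $\mu$ at $t+1$.
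\item[\textbf{Step 2}:] Replace $\mu$ by
\begin{equation}\label{insert}
(\mu_1+1,\ldots,\mu_t+1,\tau^{(t+1)},\ldots,\tau^{(t+k)},\mu_{t+1},\mu_{t+2},\ldots),
\end{equation}
and go back to \textbf{Step 1}.
\end{itemize}

\section{Proof of Theorem \ref{thA}}\label{s4}

\begin{prop}\label{p1}
The map $\la\mapsto(h(\la),\la^-)$ is a bijection from the partitions in $\Od$ that contain a cluster onto the pairs $(\tau,\mu)$, with $\tau$ compound and $\mu\in\Od$, such that
\begin{itemize}
\item $\tau\gg h(\mu)$, if $\mu$ contains a cluster;
\item $\tau$ overtakes $\mu$, if $\mu$ is cluster-free.
\end{itemize}
Its inverse is given by \eqref{insert}.
\end{prop}

This map preserves size and color. By Lemma \ref{l2} and induction on the degree, $\Gamma$ and $\Lambda$ are mutually inverse bijections between $\Od$ and $\G_k$. This proves Theorem \ref{thA}. \qed

\subsection{Proof of Corollary \ref{cor15}}
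Take $k=3$ and strict colors $a<b<c<d$, and substitute $q\mapsto q^{15}$ and $(a,b,c,d)\mapsto(q^{-8},q^{-4},q^{-2},q^{-1})$. Write $\bar e$ for $abcd/e$. The parts of size $m$ and colors $\bar a,\bar b,\bar c,\bar d$ become $15(m-1)$ plus $8,4,2,1$ respectively. Since $\Delta(\bar e,\bar f)=3-\chi(e<f)$, the relation $\gg$ becomes a difference greater than $30$. In \eqref{bound}, $T$ has at most two factors, and $\Delta(S,T)=3$ except in two cases where it equals $2$: when $S=\bar a$ and $a$ divides $T$, and when $S=\bar b$ and $T=ab$. These give the three stated bounds. \qed

\subsection{Recovering Theorem \ref{old}}
Take $k=2$ and strict colors $a<b<c<d$. Subtract $1,2,\ldots,s+p$ from $\pi_p,\ldots,\pi_1,\si_s,\ldots,\si_1$ respectively. Then $\pi$ becomes an arbitrary multiset of primary parts of size at least $0$. Let $\theta$ be the least of these parts and $0_d$. Condition \eqref{bound} becomes $\si_s>\theta$. The sequence $\si$ becomes strictly decreasing, except that the ascents $(m_{ad},m_{bc})$ and $(m_{cd},(m+1)_{ab})$ are allowed. There is one such ascent of each total size.

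The two terms $y<x$ of an ascent are neighbors among the secondary parts, and they belong to no other ascent. So their occurrences in $\si$ form a block $x^{\epsilon}(yx)^jy^{\epsilon'}$, with $j\geq0$ and $\epsilon,\epsilon'\in\{0,1\}$. Hence $\si$ is equivalent to a set of secondary parts greater than $\theta$, together with a multiset of ascents whose upper term is greater than $\theta$. These are the ascents of size at least $1-\chi(\theta=0_a)$.

Sort the $\ell$ primary and remaining secondary parts, and add $1,\ldots,\ell$ to them, starting from the smallest. This gives an arbitrary element of $\E_2$. Then add $(\ell+2j-1)+(\ell+2j)$ to the size of the $j$-th smallest ascent. This gives exactly the parts of color $abcd$ in Theorem \ref{old}. The cases $n\leq3$ follow by omitting colors.

\section{Proof of Theorem \ref{thB}}\label{s5}

Lemmas \ref{l3} and \ref{l4} account for the conditions on $\pi$ and on $\si$. The main point is that the lower bound \eqref{bound}, which is not local, also comes from relations in $\F$. Pairs are ordered lexicographically.

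\begin{prop}\label{p2}
If a compound part $\tau$ does not overtake $\mu\in\Od$, then $[\tau][\mu]$ is a linear combination of monomials $[\tau'][\mu']$, with $\tau'$ compound, $\mu'\in\Od$ and $(\tau',\mu')>(\tau,\mu)$.
\end{prop}

Fix a size and a color. The corresponding component of $J^s/J^{s+1}$ is spanned by finitely many monomials $[\si][\pi]$, where $\si$ is a weakly decreasing sequence of $s$ compound parts and $\pi\in\Od$. Suppose that $(\si,\pi)\notin\G_k$. If $\pi$ contains a cluster, we apply Lemma \ref{l3}. If $\si_i\not\gg\si_{i+1}$ for some $i$, we apply Lemma \ref{l4}. Otherwise, $\si_s$ does not overtake $\pi$ by Lemma \ref{l2}, and we apply Proposition \ref{p2}. In each case $[\si][\pi]$ is, modulo $J^{s+1}$, a combination of monomials indexed by larger pairs.

So $J^s/J^{s+1}$ is spanned by the monomials of $\G_k$ with $s$ compound parts. Since $J^s$ vanishes in our component for large $s$, it follows that $J^s$ is spanned by those with at least $s$ compound parts. The monomials $[\la]$, $\la\in\Od$, form a basis of $\F=J^0$. By Theorem \ref{thA}, our spanning set of $\F$ has the same number of elements as this basis in each component, so it is linearly independent. \qed

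\subsection{Coincident root loci}\label{loci}
Let $X_s\subset\mathbb C^N$ be the set of points having $s$ disjoint groups of $k$ equal coordinates. Following \cite{FS93}, we attach to a linear form $\varphi$ on a component of $\F$ of color $b_1\cdots b_N$ the polynomial
\[
\varphi\big(b_1(z_1)\cdots b_N(z_N)\big)/(z_1\cdots z_N).
\]
This polynomial vanishes on $X_s$ if and only if $\varphi$ vanishes on $J^s$.

When the colors $b_i$ are distinct, we obtain all homogeneous polynomials, and Theorem \ref{thB} gives bases of the graded duals of the quotients $I(X_{s+1})/I(X_s)$ of vanishing ideals. By a theorem of Etingof and Stoica \cite[Theorem 5.10]{ES09}, these quotients are the composition factors of the polynomial representation of the rational Cherednik algebra of $S_N$ with parameter $1/k$; see also \cite{KA05,EGL15}. In this sense, G\"ollnitz' theorem belongs to the parameter $1/2$.

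With one weak color $a$, we obtain the symmetric polynomials. Here $\Delta(a^k,a^t)=k-t$, so that $\si$ is any partition whose parts are at least $k+\pi'_2$, where $\pi'_2$ is the number of parts of $\pi$ greater than $1$.

\begin{cor}
For $ks\leq N$, the ideal of symmetric polynomials vanishing on $X_s$ has Hilbert series
\[
\sum_{t=0}^{s-1}\frac1{(q;q)_t}\sum_{\pi}q^{|\pi|-(N-kt)+t\pi'_2},
\]
where $\pi$ runs over the ordinary partitions with $N-kt$ parts such that $\pi_i-\pi_{i+k-1}\geq2$ for all $i$.
\end{cor}

The case $s=1$ is in \cite{FS93,FJMM}. For $k=s=2$ we find the formula of \cite{KMSV},
\[
\frac{q^{N(N-1)}}{(q;q)_N}+\frac{q^{(N-1)(N-2)}}{(1-q)(q;q)_{N-2}}+\frac{q^{(N-1)(N-3)}}{(1-q)(q;q)_{N-3}} .
\]

\section{Description of $\E_1$ and proof of Theorem \ref{thC}}\label{s6}

In this section and the next, $k=2$ and all the colors are strict. By definition $\E_1=\Phi(\Od)$, where Konan's machine $\Phi$ \cite[\S3]{K2} repeats the following operation as long as it can. It replaces the first cluster of two adjacent primary parts by its sum $\rho$. Then, while $\rho$ is preceded by a primary part $x\not\gg\rho$, it replaces $(x,\rho)$ by $(\rho+1,x-1)$.

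Suppose that the first cluster of $\la$ is $(\la_{t+1},\la_{t+2})$. When the new part stands just after $\la_i$, it equals $h(\la)-i$, and it crosses $\la_i$ if and only if $\la_i+i-1<h(\la)$. For $i\leq t$ we have $\la_i+i-1\leq\la_1$, and for $t=0$ we have $\la_1<h(\la)$. So the new part ends in the first position if and only if $\la_1<h(\la)$. Later operations change nothing up to and including this part. Hence, for $\la$ nonempty,
\begin{equation}\label{rec}
\Phi(\la)=\begin{cases}
\big(h(\la),\Phi(\la^-)\big)&\text{if $\la$ contains a cluster and }h(\la)>\la_1,\\
\big(\la_1,\Phi(\la_2,\la_3,\ldots)\big)&\text{otherwise.}
\end{cases}
\end{equation}

To run an induction along \eqref{rec}, we work in quotients of $\F$.

\begin{deff}
A pair of subsets $X\subset\Pp$, $Y\subset\Sc$ is \emph{closed} if
\begin{itemize}
\item $x\in X$, $y\in\Pp$ and $y>x$ imply $y\in X$;
\item $\si\in Y$, $\tau\in\Sc$ and $\tau>\si$ imply $\tau\in Y$, whenever $\si$ and $\tau$ together involve at most three primary colors.
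\end{itemize}
Let $\langle X,Y\rangle$ be the ideal generated by the $[x]$ with $x\in X\cup Y$. A sequence is \emph{$(X,Y)$-standard} if it satisfies the definition of a standard sequence in the quotient $\F/\langle X,Y\rangle$.
\end{deff}

\begin{prop}\label{p3}
If $(X,Y)$ is closed, then every $(X,Y)$-standard sequence equals $\Phi(\la)$ for some $\la\in\Od$ such that $\la_1\notin X$ and $h(\la)\notin Y$, whenever these parts are defined.
\end{prop}

Taking $X=Y=\emptyset$, we see that the standard sequences lie in $\Phi(\Od)$. They index a basis of $\F$, so for each size and color they are as numerous as the partitions in $\Od$. They therefore exhaust $\Phi(\Od)$, and Theorem \ref{thC} follows. \qed

\section{Forbidden patterns and proof of Theorem \ref{thD}}\label{s7}

For $n\leq4$, the set $\E_1$ is local by \cite{K1}. For the converse we may assume that $n=5$, since omitting colors preserves locality. The idea is that, in a certain range, the partitions without primary parts already use up the product \eqref{prod}, whereas a local family cannot refuse an isolated primary part.

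Give each part a \emph{value}, by $v(m_{a_i})=5(m-1)+i$ and
\[
v(\si)=v(\si^{(1)})+v(\si^{(2)})=5(m-2)+i+j\qquad\text{for }\si=m_{a_ia_j}.
\]
The \emph{excess} of a sequence of degree $N$ is the sum of its values minus $N(N+1)/2$. It depends only on the size and the color. The value identifies $\Pp$ with the positive integers, so $\Od$ has $P_N(e)$ elements of degree $N$ and excess $e$, where $P_N(e)$ counts the partitions of $e$ into at most $N$ parts. We write $P(e)$ for the number of all partitions of $e$, and $Q(E)=\sum_{e\leq E}P(e)$. A partition in $\E$ is \emph{pure} if it has no primary part.

\begin{prop}\label{p4}
\begin{enumerate}
\item In a partition of $\E$ with degree $N$ and excess less than $N/2$, only the last part can be primary.
\item For $N$ even and $e<3N/2$, there are exactly $P_N(e)$ pure partitions of degree $N$ and excess $e$.
\end{enumerate}
\end{prop}

Suppose now that $\Hh\subset\E$ is local, with constant $D$, and has generating function \eqref{prod}. Then $\Hh$ has $P_N(e)$ elements of degree $N$ and excess $e$. For $N$ even and $e<N/2$, these elements are pure by (1) and parity. By (2), we deduce that
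\begin{equation}\label{low}
\text{every pure partition of degree $N$ and excess less than $N/2$ belongs to $\Hh$.}
\end{equation}

\subsection{An upper bound}
For $u\geq1$, let $\delta_u$ be the partition whose $5u$ secondary parts have halves of values $(10u,10u-1),\ldots,(4,3),(2,1)$. It is pure by Lemma \ref{l1}, its excess is $0$, and its first part has size $4u$. Given a pure partition $\nu$ of degree $N$, add $4u$ to each of its parts and append $\delta_u$. The result $R_u(\nu)$ is pure and has degree $N+10u$. The total value has grown by $10uN+5u(10u+1)$, so the excess is unchanged.

Every pure partition of span at most $D$ with large parts is obtained by adding some $4u$ to the parts of a pure partition $\nu$ with sizes at most $D+5$. There are finitely many such $\nu$, and by \eqref{low} we have $R_u(\nu)\in\Hh$ for $u$ large. So there is an $m_0$ such that
\begin{equation}\label{high}
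\text{every pure partition of span at most $D$ with all sizes at least $m_0$ belongs to $\Hh$.}
\end{equation}

Fix $u\geq1$ with $4u\geq m_0+D$. For \emph{any} pure $\nu$, a block of $R_u(\nu)$ of span at most $D$ either is a block of $\delta_u\in\Hh$ or is covered by \eqref{high}. Hence $R_u(\nu)\in\Hh$. For $N$ even and $e<\frac32(N-10u)$, Proposition \ref{p4}(2) now shows that $\Hh$ has at least $P_{N-10u}(e)$ pure elements of degree $N$ and excess $e$. The number of the other ones is at most
\[
P_N(e)-P_{N-10u}(e)\leq\sum_{i=0}^{10u-1}P(e-N+i),
\]
as one sees by removing the first column of a Ferrers diagram. So, for fixed $E'$ and large even $N$,
\begin{equation}\label{upper}
\#\{\nu\in\Hh\text{ not pure, of degree $N$ and excess at most }N+E'\}\leq10u\,Q(E'+10u).
\end{equation}

\subsection{A lower bound}
Put $K=200u$ and $G=D+2$. Fix $E\geq0$, and let $N$ be large and even. There are $Q(E)$ partitions $\nu\in\Hh$ of degree $N+1$ and excess at most $E$. They have more than $N/2$ parts, all distinct, so by Proposition \ref{p4}(1) their first $K$ parts are secondary and have size at least $m_0$. For $1\leq j\leq K$, form
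\[
\nu^{[j]}=\big(\nu_1+2G,\ldots,\nu_{j-1}+2G,\ (|\nu_j|+G)_{a_1},\ \nu_{j+1},\nu_{j+2},\ldots\big)\in\E .
\]
A block of $\nu^{[j]}$ of span at most $D$ is covered by \eqref{high}, or is a block of $\nu$, or is a single primary part. Single primary parts belong to $\Hh$, by the terms of degree one in \eqref{prod}. Thus $\nu^{[j]}\in\Hh$.

The partition $\nu^{[j]}$ has degree $N$, and its total value exceeds that of $\nu$ by at most $10GK$. Its excess is therefore at most $N+E'$, with $E'=E+1+10GK$. It determines $j$, which is the position of its first primary part, and it determines $\nu$ up to the ten possible colors of $\nu_j$. So the left-hand side of \eqref{upper} is at least $KQ(E)/10=20u\,Q(E)$.

We conclude that $Q(E+C)\geq2Q(E)$ for all $E\geq0$, where $C=1+10GK+10u$ does not depend on $E$. This is impossible, because $\sum_EQ(E)q^E=1/\big((1-q)(q;q)_\infty\big)$ converges for $|q|<1$. \qed

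\section{Proofs of the technical lemmas}\label{s8}

\subsection{Proof of Lemma \ref{l1}}
Let $\si=m_S$ and $\tau=l_T$. For $1\leq j\leq n$, the definition of the track gives
\begin{equation}\label{index}
\si^{(i)}\succ1_{a_j}\iff i\leq m-S_j^*,\qquad\qquad \tau^{(i)}\leq1_{a_j}\iff i\geq l-T_j+1 .
\end{equation}
The relation $\si^{(i+k-1)}\succ\tau^{(i)}$ depends only on $i$ modulo $k$, so we may assume that $\tau^{(i)}$ has size $1$. It therefore holds for some $i$ if and only if $\si^{(i+k-1)}\succ1_{a_j}\geq\tau^{(i)}$ for some $i$ and $j$. By \eqref{index}, this means that $m-l\geq k+S_j^*-T_j$ for some $j\geq1$. The term $j=0$ does not affect the minimum in \eqref{Delta}, since $S_n^*\leq T_n$. \qed

\subsection{Proof of Lemma \ref{l2}}
Write $\tau=m_S$ for $\si_s$. Suppose that $\tau$ overtakes $\pi$ at some $i\leq p$ with $|\pi_i|\geq2$. Then
\[
\tau^{(i+2k-2)}\geq\tau^{(i+k-1)}-1\succ\pi_i-1 .
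\]
If $i+k-1\leq p$, then $\pi_i-1\geq\pi_{i+k-1}$ because $\pi$ is cluster-free, and $\tau$ overtakes $\pi$ at $i+k-1$. Otherwise $p+k\leq i+2k-2$, so $\tau^{(p+k)}$ has positive size and $\tau$ overtakes $\pi$ at $p+1$.

Hence $\tau$ overtakes $\pi$ if and only if it does so at $p+1$ or at a part of size $1$. The first case means that $m\geq p+k$. By \eqref{index}, the second means that $m\geq p+k+S_j^*-T_j$ for some $j$ with $T_j\geq1$. The remaining values of $j$ do not affect the minimum in \eqref{Delta}. \qed

\subsection{Proof of Lemma \ref{l3}}
Every $\la\in\Od$ with the size and color of $\si$ occurs in $[\si]$, with a coefficient which is, up to sign, a product of multinomial coefficients. If $\la$ is not a cluster, then $\la_k\leq\la_1-1$, and equality is impossible since no strict color is repeated. Replacing $\la_1,\la_k$ by $\la_1-1,\la_k+1$ then gives a smaller multiset with the same size and color. So the least $\la$ is the cluster $\kappa$. \qed

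\subsection{Proof of Lemma \ref{l4}}
Let $\si=m_S$, $\tau=l_T$ and $r=\Delta(S,T)$. If $l>m$, it suffices to exchange the two factors, so assume that $0\leq m-l<r$. Write $S=b_1\cdots b_k$ and $T=e_1\cdots e_k$ as weakly increasing words, and put $f_t=e_{k-r+t}$ for $1\leq t\leq r$. Then $b_t<f_t$, or $b_t=f_t$ is strict. Otherwise, writing $f_t=a_j$, we would have $S_j^*\leq t-1$ and $T_j\geq k-r+t$, whence $\Delta(S,T)<r$. The series
\[
H(z,w)=\prod_{t=1}^r\big(b_t(z)f_t(w)-b_t(w)f_t(z)\big)\prod_{t=r+1}^kb_t(z)\prod_{t=1}^{k-r}e_t(w)
\]
is divisible by $(z-w)^r$. A factor with $b_t=f_t$ equals $2b_t(z)f_t(w)$. So $H=\pm2^gS(z)T(w)$ for some $g\geq0$, plus a combination of series $S'(z)T'(w)$ with $S'>S$.

Reduce the coefficients modulo the span of the products $[\si'][\tau']$ with $\si'>\si$. The homogeneous component of $H$ of degree $m+l$ then has degree at most $m$ in each variable. It is therefore $(zw)^l$ times a form of degree $m-l<r$. Being divisible by $(z-w)^r$, it vanishes. Its coefficient of $z^mw^l$ is $\pm2^g[\si][\tau]$, which proves the lemma. \qed

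\subsection{Proof of Lemma \ref{l5}}
If $a=c(x)$ divides $S=c(\si)$, then $a(z)S(z)=0$. This gives $\sum_{t\in\mathbb Z}[x+t][\si-t]=0$, and both statements follow.

Otherwise, let $a<b<c$ be the three colors involved, and let $m=|x|+|\si|$. For a primary part $y$ in one of these colors, let $y^*$ be the secondary part such that $(y,y^*)$ has size $m$ and color $abc$. The map $y\mapsto y^*$ reverses the order. For a suitable sign, $E(y)=\pm[y][y^*]$ is the sum of the monomials $[i_a][j_b][l_c]$ with $i+j+l=m$ that contain $[y]$. Hence, whenever $i_0+j_0+l_0=m$,
\[
\sum_i(i-i_0)E(i_a)+\sum_j(j-j_0)E(j_b)+\sum_l(l-l_0)E(l_c)=0 .
\]
Let $y_1>y_2>y_3$ be consecutive among the parts in the colors $a,b,c$. We can choose $i_0,j_0,l_0$ so that any two of $E(y_1),E(y_2),E(y_3)$ have coefficient zero. The third then has coefficient $\gamma=|y_1|+|y_2|+|y_3|-m$. If $\gamma\neq0$, it is a combination of the $E(y)$ with $y\geq y_3+1$ or $y\leq y_1-1$.

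Taking $y_1=x$ gives (1), provided that $\gamma\neq0$. If $\gamma=0$, then $|\si|=|y_2|+|y_3|\geq2|x|-2$. As $2\leq|\si|\leq|x|$, this forces $x=2_a$ and $\si=2_{bc}$, contradicting $x>\si$.

Taking $y_3=x$ gives (2), provided that $\gamma\neq0$. If $\gamma=0$, then $\si$ is the sum of the cluster $(y_1,y_2)$, so that $\si^{(2)}=y_2>x$, which is again a contradiction. \qed

\section{Proofs of the propositions}\label{s9}

\subsection{Proof of Proposition \ref{p1}}
Let $(\la_{t+1},\ldots,\la_{t+k})$ be the first cluster of $\la$, and let $\tau=h(\la)$. By \eqref{track}, we have $\la_i=\tau^{(i)}$ for $t<i\leq t+k$. We claim that
\begin{equation}\label{above}
\tau^{(i+k-1)}\not\succ\la_i-1\quad(i\leq t),\qquad\qquad\la_i\geq\tau^{(i)}\quad(i\leq t+k).
\end{equation}
We use descending induction on $i\leq t$. No cluster starts at $i$, so $\la_{i+k-1}\not\succ\la_i-1$. Since $\tau^{(i+k-1)}\leq\la_{i+k-1}$, the first relation follows. It gives $\la_i\geq\tau^{(i+k-1)}+1\geq\tau^{(i)}$, which is the second.

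If $t\geq1$, we get $\la_t-1\geq\tau^{(t+k-1)}\geq\la_{t+k}$. Thus $\la^-\in\Od$. By \eqref{above}, the least index at which $\tau$ overtakes $\la^-$ is $t+1$, so \eqref{insert} recovers $\la$.

Conversely, suppose that a compound part $\tau$ overtakes $\mu\in\Od$, first at $t+1$, and let $\la$ be the sequence \eqref{insert}. For $i\leq t$ we have $\tau^{(i+k-1)}\not\succ\mu_i$. In particular $\mu_t+1\geq\tau^{(t-1)}\succ\tau^{(t+1)}$ when $t\geq 1$, so $\la\in\Od$. The same relations show that no cluster of $\la$ starts at an index $i\leq t$ and ends after $t$. Therefore $(h(\la),\la^-)=(\tau,\mu)$ if and only if $(\mu_1,\ldots,\mu_t)$ is cluster-free.

This last condition is automatic if $\mu$ is cluster-free. Otherwise, let $(\mu_{u+1},\ldots,\mu_{u+k})$ be the first cluster of $\mu$, and let $\rho=h(\mu)$. Then $(\tau,\mu)$ is in the image if and only if $\tau$ overtakes $\mu$ at some $i\leq u+k$. If it does, then $\tau^{(i+k-1)}\succ\mu_i\geq\rho^{(i)}$ by \eqref{above}, and $\tau\gg\rho$ by Lemma \ref{l1}. If $\tau\gg\rho$, then by periodicity the index $i$ of Lemma \ref{l1} can be taken in $\{u+1,\ldots,u+k\}$, where $\rho^{(i)}=\mu_i$. \qed

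\subsection{Proof of Proposition \ref{p2}}
Assume that $[\tau][\mu]$ is not a combination of larger monomials. We show that $\tau$ overtakes $\mu$ by computing the eigenvalues of some operators in two ways.

Write $c(\tau)c(\mu)=b_1\cdots b_N$ with $b_1\leq\cdots\leq b_N$, and call $i\in\{1,\ldots,N\}$ a \emph{label} of color $b_i$. Let $M$ be the finite-dimensional space of the homogeneous polynomials of degree $|\tau|+|\mu|$ in $z_1,\ldots,z_N$ which are divisible by $z_1\cdots z_N$, symmetric in the variables of each weak color, and antisymmetric in those of each strict color. Let $s_{ij}$ exchange $z_i$ and $z_j$, let $\partial_i=\partial/\partial z_i$, and set
\[
B_{ij}=\chi(j>i)-z_{\min(i,j)}\,\frac{1-s_{ij}}{z_i-z_j},\qquad\qquad Y_i=1+kz_i\partial_i+\sum_{j\neq i}B_{ij}.
\]
The $1-Y_i$ are Cherednik's operators \cite{CH91}, in the form of \cite{KS97} with parameter $\alpha=-k$ and the variables in reverse order. We use their standard properties: they commute with each other, and $s_{j,j+1}$ commutes with $Y_j+Y_{j+1}$, with $Y_jY_{j+1}$, and with $Y_i$ for $i\neq j,j+1$. They also preserve the degree and the divisibility by $z_1\cdots z_N$. So the operators
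\[
Y_{a,r}=\sum_{i\,:\,b_i=a}Y_i^{\,r}\qquad(a\text{ a primary color},\ r\geq1)
\]
preserve $M$. Finally, for a primary part $x$ and an integer $t$, the \emph{mark} of $(x,t)$ is $(c(x),k|x|+t)$. Two pairs have the same mark if and only if they are of the form $(x,t)$ and $(x-g,t+kg)$ with $g\in\mathbb Z$.

\medskip\noindent\textbf{The first filtration.}
Identify a monomial $z^\alpha$ with the set of labelled parts $(\alpha_i,i)$. We order labelled parts by size and then by label, and monomials as the corresponding multisets. Expanding the quotient in $B_{ij}$ gives
\[
B_{ij}z^\alpha=\chi\big((\alpha_j,j)>(\alpha_i,i)\big)z^\alpha+\text{smaller monomials}.
\]
Indeed, in every other term, either both exponents lie strictly between $\alpha_i$ and $\alpha_j$, or the larger exponent has moved to the smaller label. Hence
\begin{equation}\label{tri}
Y_iz^\alpha=\big(k\alpha_i+\mathrm{rk}_i(\alpha)\big)z^\alpha+\text{smaller monomials},
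\end{equation}
where $\mathrm{rk}_i(\alpha)$ is the position of $(\alpha_i,i)$ in decreasing order.

Filter $M$ by leading monomials. If $z^\alpha$ is the leading monomial of an element of $M$, then replacing labels by colors turns $\alpha$ into some $\la\in\Od$, by antisymmetry. So every composition factor of $M$ under the $Y_{a,r}$ is one-dimensional, and $Y_{a,r}$ acts on it by
\begin{equation}\label{char}
\sum_{t\,:\,c(\la_t)=a}(k|\la_t|+t)^r
\end{equation}
for some $\la\in\Od$ of color $b_1\cdots b_N$.

\medskip\noindent\textbf{The second filtration.}
For a polynomial $f$ and a set $A$ of $k$ labels, let $f_A$ be obtained by setting $z_i=z$ for all $i\in A$. The \emph{coefficient of $f$ at $(d,A,\beta)$} is the coefficient of $z^d\prod_{i\notin A}z_i^{\beta_i}$ in $f_A$. We order these triples lexicographically, the sets $A$ being compared as increasing words and the $\beta$ as above.

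Suppose that every $f_A$ has degree at most $d$ in $z$, and let $g_A$ be the coefficient of $z^d$. There are three cases.
\begin{itemize}
\item If $i,j\notin A$, then $(B_{ij}f)_A=B_{ij}f_A$.
\item If $i,j\in A$, then $(B_{ij}f)_A=\chi(j>i)f_A-z(\partial_if-\partial_jf)_A$. Because $A$ has exactly $k$ elements, this gives, for $i\in A$,
\[
\Big(kz_i\partial_if+\sum_{j\in A\setminus\{i\}}B_{ij}f\Big)_A=\Big(z\frac{\partial}{\partial z}+\#\{j\in A:j>i\}\Big)f_A .
\]
\item If exactly one of $i,j$ is in $A$, let $A'=s_{ij}(A)$. Then $(s_{ij}f)_A$ is $f_{A'}$ with one variable renamed, so $(B_{ij}f)_A$ has degree at most $d$ in $z$. If $\min(i,j)\notin A$, its coefficient of $z^d$ is $\chi(j\in A)g_A$. If $\min(i,j)\in A$, this coefficient is $\chi(j\in A)g_A\pm g_{A'}$, with the same renaming, and $A'>A$.
\end{itemize}
We add these contributions and apply \eqref{tri} to the variables outside $A$. It follows that, if all the coefficients of $f$ above a triple $(d,A,\beta)$ vanish, then so do those of $Y_if$, and $Y_i$ multiplies the coefficient at $(d,A,\beta)$ by
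\[
w_i=\begin{cases}d+1+\#\{j\in A:j>i\}&\text{if }i\in A,\\ k\beta_i+\mathrm{rk}_i(\beta)+k&\text{if }i\notin A.\end{cases}
\]

\medskip\noindent\textbf{The triple attached to $(\tau,\mu)$.}
In each color, give the largest labels to the factors of $c(\tau)$, and give the remaining labels, in decreasing order, to the successive parts of $\mu$. This defines a triple $(d,A,\beta)$ with $d=|\tau|$. The coefficient of $F=b_1(z_1)\cdots b_N(z_N)$ at this triple is $\pm[\tau][\mu]$. Its coefficient at a larger triple $(d',A',\beta')$ is zero or $\pm[\tau'][\mu']$, where $(\tau',\mu')$ is obtained by replacing labels by colors. We check that $(\tau',\mu')>(\tau,\mu)$. This is clear if $d'>d$, so let $d'=d$.

If $A'>A$, the least label lying in only one of $A,A'$ is in $A$, and $A$ contains all the larger labels of the same color. This color thus occurs more often in $A$ than in $A'$, while the smaller colors occur equally often. So $\tau'>\tau$.

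If $A'=A$, the largest labelled part $(m,j)$ lying in only one of $\beta,\beta'$ is in $\beta'$, and $\beta_j<m$. By our choice of labels, each part $(m,i)$ of $\beta$ with $b_i=b_j$ has $i>j$, so it also lies in $\beta'$. The part $m_{b_j}$ thus occurs more often in $\mu'$ than in $\mu$, while the larger parts occur equally often. So $\mu'>\mu$.

By assumption, some linear form $\varphi$ on the component of $[\tau][\mu]$ is nonzero on this monomial and zero on all the larger ones. Then $\varphi(F)\in M$ has its largest nonzero coefficient at $(d,A,\beta)$. So $M$ has a one-dimensional subquotient on which $Y_{a,r}$ acts by $\sum_{b_i=a}w_i^r$.

\medskip\noindent\textbf{Comparison.}
By the Jordan--H\"older theorem, these power sums are equal to \eqref{char} for some $\la\in\Od$. So the multiset of the marks of the pairs $(\la_t,t)$ is the multiset of the pairs $(b_i,w_i)$. The terms of size $0$ in the track of $\tau$ are $\tau^{(d+1)},\ldots,\tau^{(d+k)}$. Hence the $(b_i,w_i)$ are the marks of the pairs
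\[
(\tau^{(t)},t)\quad(d<t\leq d+k)\qquad\text{and}\qquad(\mu_i,i+k)\quad(1\leq i\leq N-k).
\]
Match the two multisets, and let $t$ be the largest index such that $(\la_t,t)$ is matched with a pair of the first kind. Then $\la_t=\tau^{(t)}$, by \eqref{track}.

If $t=N$, then $\tau^{(N)}$ has positive size, and $\tau$ overtakes $\mu$ at $N-k+1$. Otherwise, $(\la_{t+1},t+1)=(\mu_i-g,i+k+kg)$ for some $i$ and $g$. Then $\la_t=\tau^{(i+k-1)}-g$, and the relation $\la_t\succ\la_{t+1}$ says that $\tau$ overtakes $\mu$ at $i$. \qed

\subsection{Proof of Proposition \ref{p3}}
We use induction on the number of parts, the empty sequence being $\Phi(\emptyset)$. Let $\nu$ be a nonempty $(X,Y)$-standard sequence, so that $\nu_1\notin X\cup Y$. Let $I$ be the ideal generated by $\langle X,Y\rangle$ and the $[y]$ with $y\in\Pp\sqcup\Sc$ and $y>\nu_1$. In each of the two cases below we find a closed pair $(X',Y')$ such that
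\begin{equation}\label{ann}
[\nu_1]\,\langle X',Y'\rangle\subset I .
\end{equation}
Then $(\nu_2,\nu_3,\ldots)$ is $(X',Y')$-standard. Indeed, an expression of its monomial in terms of larger ones, once multiplied by $[\nu_1]$, would give such an expression for $[\nu]$ modulo $\langle X,Y\rangle$. By induction, $(\nu_2,\nu_3,\ldots)=\Phi(\mu)$ with $\mu_1\notin X'$ and $h(\mu)\notin Y'$.

\medskip\noindent\textbf{The part $\nu_1=x$ is primary.}
Take the closed pair
\[
X'=\{y\in\Pp:y>x-1\},\qquad Y'=\{\si\in\Sc:\si+1\in Y\text{ or }\si+1>x\}.
\]
To check \eqref{ann}, we only need to consider the generators smaller than $x$, since $[x]^2=0$. If $x-1<y<x$, then $(x,y)$ is a cluster whose sum exceeds $x$, and $[x][y]\in I$ by Lemma \ref{l3}. If $\si\in Y'$ and $\si<x$, then $[x][\si]\in I$ by Lemma \ref{l5}(1), because $(X,Y)$ is closed.

Let $\la=(x,\mu)$. Since $\mu_1\leq x-1$ when $\mu$ is nonempty, we have $\la\in\Od$, and no cluster starts at $x$. If $\la$ contains a cluster, then $h(\la)=h(\mu)+1$, which is outside $Y$ and smaller than $x$. By \eqref{rec}, $\Phi(\la)=\nu$.

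\medskip\noindent\textbf{The part $\nu_1=\si$ is secondary.}
Since $[\si]\notin\langle X,Y\rangle$, Lemma \ref{l3} shows that $\si^{(1)}\notin X$. Take
\[
X'=\{y\in\Pp:y\geq\si^{(2)},\text{ and }y+1\in X\text{ or }y+1>\si\},\qquad Y'=\{\tau\in\Sc:\si\not\gg\tau\}.
\]
For colors $a<b<c$, formula \eqref{Delta} gives $\Delta(S,ab)\leq\Delta(S,ac)\leq\Delta(S,bc)\leq\Delta(S,ab)+1$, so this pair is closed. The inclusion \eqref{ann} follows from Lemmas \ref{l4} and \ref{l5}(2).

If $\si$ does not overtake $\mu$ at $1$, then $\mu_1\geq\si^{(2)}$, and $\mu_1\notin X'$ gives
\begin{equation}\label{top}
\mu_1+1\notin X\qquad\text{and}\qquad\mu_1+1<\si .
\end{equation}
We claim that $(\si,\mu)$ satisfies the conditions of Proposition \ref{p1}. If $\mu$ contains a cluster, this is the relation $h(\mu)\notin Y'$. Suppose that $\mu$ is cluster-free with $p$ parts, and is not overtaken at $1$. Then $\mu_p+p\leq\mu_1+1<\si$. So either $|\si|\geq p+2$, or $|\si|=p+1$ and $\mu_p$ has size $1$ and a color smaller than both factors of $c(\si)$. In both cases \eqref{bound} holds, and $\si$ overtakes $\mu$ by Lemma \ref{l2}.

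There is therefore a $\la\in\Od$ with $h(\la)=\si\notin Y$ and $\la^-=\mu$. By \eqref{insert}, $\la_1=\si^{(1)}$ if $\si$ overtakes $\mu$ at $1$, and $\la_1=\mu_1+1$ otherwise. In view of \eqref{top}, we have $\la_1\notin X$ and $\la_1<\si$ in both cases. By \eqref{rec}, $\Phi(\la)=\nu$. \qed

\subsection{Proof of Proposition \ref{p4}}
We first bound $v(x)-v(y)$ when $x\gg y$.
\begin{itemize}
\item If both parts are primary, the difference is at least $5$.
\item If both are secondary, Lemma \ref{l1} gives $x^{(i)}>x^{(i+1)}>y^{(i)}>y^{(i+1)}$ for some $i$. By \eqref{track}, the difference is at least $4$.
\item If $x=m_{a_h}$ and $y=l_{a_ia_j}$, then $m-l\geq1+\chi(h<i)$, and the difference $5(m-l)+5+h-i-j$ is at least $5$.
\item If $x=m_{a_ia_j}$ and $y=l_{a_h}$, then $m-l\geq1+\chi(h\geq i)$, and the difference $5(m-l)-5+i+j-h$ is at least $3$.
\end{itemize}

To prove (1), take a partition in $\E$ of degree $N$ with $p$ primary parts, and so with $\ell=(N+p)/2$ parts in all. Lower the value of each primary part by $1$. Consecutive values now differ by at least $4$. The last one is at least $0$, and at least $3$ if the last part is secondary. If $p\geq2$, the total value is at least $2\ell(\ell-1)\geq N(N+2)/2$, so the excess is at least $N/2$. If $p=1$ and the last part is secondary, the total value is at least $2\ell(\ell-1)+3\ell$, so the excess is at least $N+1$.

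To prove (2), note that the pure partitions are the pairs $(\si,\emptyset)\in\G_2$. By Theorem \ref{thA} and parity, it suffices to show that a pair $(\si,\pi)\in\G_2$ with $s$ secondary parts and $p\geq2$ primary parts has excess at least $3N/2$, where $N=p+2s$. By \eqref{bound}, if $s>0$, then either $|\si_s|\geq p+2$, or $|\si_s|=p+1$ and $a_1$ does not divide $c(\si_s)$. In both cases $v(\si_s)\geq5p$. The excess is therefore at least
\[
\frac{5p^2-3p}2+5ps+2s(s-1)-\frac{(p+2s)(p+2s+1)}2=(p-1)(2p+3s),
\]
which is at least $3N/2$. \qed

\end{document}
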